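\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hg}{\hat{\gamma}}
\newcommand{\rsc}{\rho_{\mathrm{sc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title{\bf A short proof of the free energy fluctuations\\
of the 2-spin SSK model with magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Landon and Sosoe on the free energy of
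the spherical SK model with a magnetic field. It uses neither contour integrals
nor steepest descent. Their central limit theorem is obtained without quoting
any result on random matrices, and is extended to the whole range of parameters
for which they expected it. The same estimates give their two low temperature
limit laws.
\end{abstract}

\section{Introduction}

This paper concerns the 2-spin spherical Sherrington--Kirkpatrick (SSK) model in
a magnetic field. Let $M$ be a symmetric $N\times N$ matrix with zero diagonal
and independent $\mathcal N(0,1/N)$ entries above the diagonal. Let
$v\in\mathbb R^N$ be deterministic with $|v|^2=N$. The Hamiltonian, partition
function and free energy are
\begin{equation}
H_N(\sigma):=\tfrac12\sigma^TM\sigma+h\,v^T\sigma,\qquad
Z_N:=\int \e^{\beta H_N(\sigma)}\,\dd\omega(\sigma),\qquad
F_N:=\frac1N\log Z_N,
\end{equation}
where $\omega$ is the uniform probability measure on $\{|\sigma|^2=N\}$. Both
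$\beta$ and $h$ may vary with $N$.

\paragraph{Model with zero magnetic field.}
The model is due to Kosterlitz, Thouless and Jones \cite{KTJ}. For $h=0$, Baik
and Lee \cite{BL} applied steepest descent to a contour integral for $Z_N$, and
found Gaussian fluctuations for $\beta<1$ and Tracy--Widom fluctuations for
$\beta>1$. The window around $\beta=1$ is treated in \cite{L,JKOP}.

\paragraph{Model with magnetic field.}
Chen, Dey and Panchenko \cite{CDP} showed for Ising spins that a fixed field
makes the fluctuations Gaussian. Vanishing fields in the SSK model were studied
at zero temperature by Fyodorov and Le Doussal \cite{FD} and by Kivimae
\cite{K}. Landon and Sosoe \cite{LS} proved the positive temperature results: a
central limit theorem at high temperature or in a slowly decaying field, and two
other limit laws for $\beta>1$, at $h\asymp N^{-1/6}$ and $h\asymp N^{-1/2}$.
Parallel computations appear in \cite{BCDW}, and \cite{CL} surveys the subject.

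The central limit theorem of \cite{LS} rests on steepest descent, the local
semicircle law, rigidity and the isotropic local law. It also needs a central
limit theorem for linear statistics, another for resolvent entries, and their
asymptotic independence \cite{CES}. We replace all of this by two arguments.
\begin{enumerate}
\item The distribution function of the squared norm of a Gaussian vector is
log-concave. It follows that the saddle point formula for $Z_N$ is correct up to
an absolute constant factor, for \emph{every} matrix, field and temperature. The
same argument shows when the factor tends to $1$.
\item We run $M$ as a Brownian motion and follow its resolvent along a real
characteristic to the right of the spectrum. It\^o's formula gives the few
resolvent estimates that we need. It also writes the fluctuation of the free
energy as a single martingale.
\end{enumerate}
At low temperature these arguments replace two further steepest descent
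analyses. There we also compare $M$ with the Gaussian Orthogonal Ensemble (GOE)
directly at the level of $\log Z_N$, which avoids level repulsion and the
comparison of eigenvectors. Known facts about GOE eigenvalues enter only when we
pass to the two non-Gaussian limits. The results of \cite{LS} on overlaps are
not treated here.

Both arguments have precedents. The relation between spherical and Gaussian
integrals goes back to Berlin and Kac \cite{BK}, and we use it in the form given
by Kume and Wood \cite{KW}. Two-sided bounds for densities of Gaussian quadratic
forms were found by other methods in \cite{BNU} (for the maximum) and \cite{Pow}
(at the mean, in the centered case). Random characteristics are taken from von
Soosten and Warzel \cite{SW}, who use them in the upper half plane to prove a
local law. Brownian disorder was used by Comets and Neveu \cite{CN} to prove the
central limit theorem for the SK model.

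\subsection{Organization of paper}
Section \ref{sec:mr} states the results. Section \ref{sec:rmt} proves the
resolvent estimates and Section \ref{sec:rep} the formula for $Z_N$. The central
limit theorem follows in Section \ref{sec:gauss}. Section \ref{sec:low} treats
the two remaining regimes.

\section{Main results and notation}\label{sec:mr}

\subsection{Notation}
We write $u:=v/\sqrt N$ and $\theta:=h^2\beta$. The Euclidean, $\ell^4$ and
operator norms are $|\cdot|$, $|\cdot|_4$ and $\|\cdot\|$. Eigenvalues
$\lambda_1\geq\lambda_2\geq\cdots$ are listed in decreasing order. The GOE
matrix $H$ is obtained from $M$ by adding independent $\mathcal N(0,2/N)$
diagonal entries, and $F_N(H)$ is the free energy with $H$ in place of $M$. For
$z>\lambda_1(M)$ and for $z>2$, respectively, let
\begin{align}
G(z)&:=\beta z-\frac1N\log\det(z-M)+\theta\,u^T(z-M)^{-1}u,\\
g(z)&:=\beta z-\int\log(z-x)\rsc(x)\,\dd x+\theta\int\frac{\rsc(x)}{z-x}\,\dd x,
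\end{align}
where $\rsc(x)=\sqrt{(4-x^2)_+}/(2\pi)$. The function $G$ is strictly convex and
tends to infinity at both ends of its domain. Its minimizer is denoted $\gamma$.

If $h\neq0$ or $\beta<1$, then $g$ has a unique critical point $\hg=2+\kappa$.
We write $\hg=q+q^{-1}$ with $0<q<1$, and set $\delta:=1-q^2$. The usual
formulas for the semicircle law give
\begin{equation}\label{eq:q}
\beta=q+\frac{\theta q^2}{\delta},\qquad
g(\hg)=\beta\hg+\log q-\frac{q^2}2+\theta q,\qquad
g''(\hg)=\frac{q^2}{\delta}\Big(1+\frac{2\theta q}{\delta^2}\Big).
\end{equation}
Suppose that $c\leq\beta\leq c^{-1}$ and $|h|\leq c^{-1}$. The first equation
gives $q\geq\min\{1/2,\beta/(1+\theta)\}$. It also says that $y=1-q$ solves
$y(y+\beta-1)=\theta q^2/(1+q)\asymp h^2$. By the quadratic formula,
\begin{equation}\label{eq:delta}
\kappa^{1/2}\asymp\delta\asymp(1-\beta)_++\frac{h^2}{|1-\beta|+|h|}.
\end{equation}
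Constants $C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on
fixed parameters such as $c$. The symbols $O_\pp$ and $o_\pp$ denote bounds in
probability, and $\Rightarrow$ denotes convergence in distribution.

\subsection{Gaussian regime}
Define
\begin{align*}
C_N^{(g)}&:=\frac1N\log\Gamma\Big(\frac N2\Big)
+\Big(\frac12-\frac1N\Big)\log\frac2{N\beta}
-\frac{\log(\pi Ng''(\hg))}{2N}+\frac{g(\hg)}2,
&\hat E_N&:=C_N^{(g)}-\frac{\log\delta+2q^2}{4N},\\
\hat V_N&:=-\frac{\log\delta+q^2}2+\frac{N\theta^2q^4}2\big(\delta^{-1}-|u|_4^4\big),
&V_N&:=2q^4\kappa^{1/2}\big(\delta^{-1}-|u|_4^4\big).
\end{align*}

\begin{thm}[Free energy fluctuations]\label{thm:gauss}
Let $c\leq\beta\leq c^{-1}$ and $|h|\leq c^{-1}$ for some $c>0$. If
\begin{equation}\label{eq:ass}
N^{1/3}\Big((1-\beta)_++\frac{h^2}{|1-\beta|+|h|}\Big)\to\infty,
\end{equation}
then $\hat V_N\asymp\log(1/\delta)+Nh^4/\delta$ and
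\begin{equation}\label{eq:clt}
N\hat V_N^{-1/2}(F_N-\hat E_N)\Rightarrow\mathcal N(0,1).
\end{equation}
In particular:
\begin{enumerate}
\item[\rm(1)] If $\beta\leq1-c$, then \eqref{eq:clt} holds, with
$\hat V_N\asymp1+Nh^4$.
\item[\rm(2)] If
$h^2\geq N^c\big(N^{-1/2}(1-\beta)_+^{1/2}+N^{-1/3}(\beta-1)_++N^{-2/3}\big)$,
then $V_N\asymp1$ and
\[
\frac{2N^{1/2}\kappa^{1/4}}{h^2\beta V_N^{1/2}}\big(F_N-C_N^{(g)}\big)
\Rightarrow\mathcal N(0,1).
\]
\end{enumerate}
\end{thm}

Parts (1) and (2) are Theorem 2.1 of \cite{LS}, written in terms of $q$. Landon
and Sosoe expected Gaussian fluctuations whenever the left side of
\eqref{eq:ass} exceeds a positive power of $N$. Theorem \ref{thm:gauss} shows
that any rate of divergence suffices.

We have corrected two misprints in part (1). The order of $\hat V_N$ is printed
in \cite{LS} as $1+Nh^2$. Also, the centering that their argument produces is
$C^{(g)}_N-\hat A_N/(2N)$, where their $\hat A_N$ evaluates to
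$\frac12\log\delta+q^2$. This is our $\hat E_N$.

\subsection{Low temperature and intermediate magnetic field}
At low temperature we center by $f_\beta:=\beta-\frac34-\frac12\log\beta$, the
limiting free energy at $h=0$. This corrects the additive constants printed in
\cite{LS}. Let $\chi_j^N:=N^{2/3}(\lambda_j(H)-2)$, and let
$\chi_1>\chi_2>\cdots$ be the Airy$_1$ point field. Let $g_1,g_2,\dots$ be iid
standard normal variables independent of these points. The next theorem contains
Theorems 2.4 and 2.5 of \cite{LS}.

\begin{thm}[Intermediate field]\label{thm:int}
Let $1+c\leq\beta\leq c^{-1}$ and $\theta=\vartheta N^{-1/3}$, with
$\vartheta>0$ fixed. Let $0<\eps<1/15$. The $g_j$ can be coupled with $H$ so
that, with probability at least $1-CN^{-\eps}$,
\begin{equation}\label{eq:int}
2N^{2/3}(F_N-f_\beta)=Y_N+O(N^{-\eps}),\qquad
Y_N:=\min_{x>\chi_1^N}\Big\{(\beta-1)x+\vartheta\sum_{j=1}^N\frac{g_j^2}{x-\chi_j^N}\Big\}.
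\end{equation}
Almost surely, the limit
\[
W(x):=\lim_{n\to\infty}W_n(x),\qquad
W_n(x):=\sum_{j=1}^n\frac{g_j^2}{x-\chi_j}-\frac2\pi\Big(\frac{3\pi n}2\Big)^{1/3},
\]
exists for all $x>\chi_1$. For fixed $\beta$ we have
$Y_N-\vartheta N^{1/3}\Rightarrow\xi:=\min_{x>\chi_1}\{(\beta-1)x+\vartheta W(x)\}$,
jointly with the convergence of the minimizers.
\end{thm}

\subsection{Low temperature and microscopic magnetic field}
The last result is Theorem 2.9 of \cite{LS}.

\begin{thm}[Microscopic field]\label{thm:micro}
Let $1+c\leq\beta\leq c^{-1}$, $\theta\leq c^{-1}N^{-1}$ and $0<\eps<1/15$. With
probability at least $1-CN^{-\eps}$,
\begin{equation}\label{eq:micro}
F_N=f_\beta+\frac{\beta-1}2(\lambda_1(M)-2)+O(N^{-1+4\eps}).
\end{equation}
Moreover, $2N^{2/3}(\beta-1)^{-1}(F_N-f_\beta)\Rightarrow\mathrm{TW}_1$.
\end{thm}

\section{Random matrix estimates}\label{sec:rmt}

In this section $q\in[c,1)$ is a free parameter. For $0\leq t\leq1$ set
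\[
\delta_t:=1-q^2t,\qquad\delta:=\delta_1,\qquad\eta:=N^{-1/3}\delta^{-1}.
\]
We assume that $\eta$ is less than a small constant. We often use the bound
$\int_0^t\delta_s^{-k}\dd s\leq C\delta_t^{1-k}$ for $k>1$.

Let $M_t$ be the symmetric matrix Brownian motion with zero diagonal, $M_0=0$
and $M_1=M$. Define
\begin{equation}
R=R_t:=(z_t-M_t)^{-1},\qquad m_k:=\frac1N\tr R^k,\qquad\text{where}\quad
\dot z_t=m_1,\quad z_0=q^{-1}.
\end{equation}
Thus $R_0=qI$. The solution exists, and $R$ is positive definite, as long as
$\|R\|$ stays bounded.

By the \emph{rate} of an It\^o process we mean the time derivative of its
quadratic variation. For symmetric $A$, the rate of $\int\tr(A\,\dd M)$ is
$\frac2N\sum_{i\neq j}A_{ij}^2$. For any $A$ it is at most $\frac2N\tr AA^T$.
For symmetric $A$ we also have
\[
\dd M\,A\,\dd M=\Big(\frac1N\tr A+\D[A]\Big)\dd t,\qquad
\D[A]:=\frac1N(A-2\diag A).
\]
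Since $R$ is positive, $0\leq(R^a)_{ii}(R^b)_{ii}\leq(R^{a+b})_{ii}$ for
$a,b\geq1$. Therefore
\begin{equation}\label{eq:D}
\|\D[R^b]\|\leq2\|R\|^b/N,\qquad|\tr(R^a\D[R^b])|\leq m_{a+b}.
\end{equation}
The motion of $z_t$ cancels the trace term in It\^o's formula, which becomes
\begin{equation}\label{eq:dR}
\dd R=R\,\dd M\,R+R\,\D[R]\,R\,\dd t.
\end{equation}
The estimates of this section hold equally for the GOE Brownian motion ending at
$H$. There $\D[A]=A/N$, so \eqref{eq:D} and the upper bound on rates are still
true.

Given a stopping time $T$, we write $\|Y_t\|_p$ for the $L^p$ norm of
$Y_t\mathbf 1_{t\leq T}$. If $Y$ has drift $b$ and rate $a$, the
Burkholder--Davis--Gundy inequality gives, for $p\geq2$,
\begin{equation}\label{eq:bdg}
\Big(\ee\sup_{s\leq t\wedge T}|Y_s-Y_0|^p\Big)^{1/p}
\leq\int_0^t\|b_s\|_p\,\dd s+C\Big(\int_0^t\|a_s\|_{p/2}\,\dd s\Big)^{1/2}.
\end{equation}

\begin{lem}\label{lem:tr}
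There is a stopping time $T\leq1$ with $\pp[T<1]\leq C\eta$ such that, for
$t\leq T$,
\begin{equation}\label{eq:apriori}
m_2\asymp\delta_t^{-1},\qquad m_3\asymp\delta_t^{-3},\qquad
\|R\|\leq16/(\delta\delta_t).
\end{equation}
Moreover, for each $p\geq2$ and all $t\leq1$,
\begin{equation}\label{eq:tr}
\|m_1-q\|_p\leq\frac C{N^{5/6}\delta_t^{3/2}},\qquad
\Big\|m_2-\frac{q^2}{\delta_t}\Big\|_p\leq\frac{C\eta^{3/2}\delta}{\delta_t^2},\qquad
\|z_t-q^{-1}-qt\|_p\leq C\eta^{5/2}\delta^2.
\end{equation}
\end{lem}

\begin{proof}
Insert \eqref{eq:dR} into
$\dd\tr R^k=k\tr(R^{k-1}\dd R)+\frac k2\sum_{j=0}^{k-2}\tr(R^j\,\dd R\,R^{k-2-j}\,\dd R)$.
By \eqref{eq:D}, for $k=1,2,3$,
\begin{equation}\label{eq:mk}
m_k\text{ has drift }\tbinom k2m_2m_k+O(m_{k+2}/N)
\text{ and rate }O(m_{2k+2}/N^2).
\end{equation}
Let $T_0$ be the first time that $\delta_tm_2/q^2$ or $\delta_t^3m_3/q^3$ leaves
$(1/2,2)$, or $T_0=1$ if neither does. Up to $T_0$ we have
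$\|R\|\leq(Nm_3)^{1/3}\leq CN^{1/3}/\delta_t$. So the solution exists on
$[0,T_0]$, and there $m_j\leq\|R\|^{j-3}m_3\leq CN^{j/3-1}\delta_t^{-j}$ for
$3\leq j\leq8$. The main terms of \eqref{eq:mk} cancel in the following three
processes. Up to constants, their drifts and rates are bounded as shown.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{process}&\text{initial value}&\text{drift}&\text{rate}\\\hline
m_1&q&N^{-1}\delta_t^{-3}&N^{-5/3}\delta_t^{-4}\\
t+1/m_2&q^{-2}&N^{-2/3}\delta_t^{-2}&N^{-1}\delta_t^{-2}\\
\log(m_3/m_2^3)&-3\log q&N^{-1/3}\delta_t^{-2}&N^{-1/3}\delta_t^{-2}
\end{array}
\]
By \eqref{eq:bdg}, their maximal displacements on $[0,t\wedge T_0]$ have $L^p$
norms at most $CN^{-5/6}\delta_t^{-3/2}$, $C\eta^{3/2}\delta$ and $C\eta^{1/2}$.
This gives the first two bounds in \eqref{eq:tr} for any $T\leq T_0$.
Integrating the first gives the third, even with a supremum over $t\leq T_0$
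inside the norm. If the second process moves by less than $\delta/100$ and the
third by less than $1/100$, then $T_0=1$. Chebyshev's inequality gives
$\pp[T_0<1]\leq C\eta$.

To improve the bound on $\|R\|$, apply what we have proved to the solution
$z_t'$ with parameter $q'=(1+q)/2$. We have $1-q'^2\asymp\delta$ and
\[
\Big(\frac1q+qt\Big)-\Big(\frac1{q'}+q't\Big)
=(q'-q)\Big(\frac1{qq'}-t\Big)\geq\frac{\delta\delta_t}8.
\]
With probability at least $1-C\eta$, both solutions exist on $[0,1]$ and stay
within $\delta^2/32$ of these two lines. Then
$z_t-\lambda_1(M_t)>z_t-z_t'\geq\delta\delta_t/16$ for all $t\leq1$. We take $T$
to be the smaller of $T_0$ and the first time that $\|R\|=16/(\delta\delta_t)$.
\end{proof}

\begin{lem}\label{lem:iso}
For deterministic unit vectors $x,y$, each $p\geq2$ and all $t\leq1$,
\begin{equation}\label{eq:iso}
\Big\||Rx|^2-\frac{q^2}{\delta_t}\Big\|_p\leq\frac{C\eta^{3/2}}{\delta_t},\qquad
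\|x^T(R-q)y\|_p\leq\frac C{\sqrt{N\delta}}.
\end{equation}
\end{lem}

\begin{proof}
With $w=Rx$, equation \eqref{eq:dR} gives
\[
\dd|w|^2=2w^TR\,\dd M\,w+w^T\big(m_2+2R\D[R]+\D[R^2]\big)w\,\dd t.
\]
So $\log|w|^2$ has drift $m_2+O(\|R\|^2/N)$ and rate $O(\|R\|^2/N)$. The same is
true of $\log m_2$, by \eqref{eq:mk} and $\|R\|^2\leq Nm_2$. By
\eqref{eq:apriori}, $\int_0^T\|R\|^2\dd t/N\leq C\eta^3$. Thus
$L=\log(|w|^2/m_2)$ starts at $0$, and its total drift and quadratic variation
on $[0,T]$ are deterministically $O(\eta^3)$. Hence
$\|L_t\|_{2p}\leq C\eta^{3/2}$, and the exponential martingale gives
$\|\e^{|L_t|}\|_{2p}\leq C$. It follows that $\|\e^{L_t}-1\|_p\leq C\eta^{3/2}$.
With Lemma \ref{lem:tr}, this proves the first bound.

The process $x^TRy$ has drift at most $2\|R\||Rx||Ry|/N$ in absolute value, and
rate at most $2|Rx|^2|Ry|^2/N$. By the first bound, the right side of
\eqref{eq:bdg} is at most $C(N\delta^2)^{-1}+C(N\delta)^{-1/2}$. The second term
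dominates because $N\delta^3\geq1$.
\end{proof}

We also record It\^o's formula for $\Lambda_t:=Nqz_t-\log\det(z_t-M_t)$. We have
$\Lambda_0=N(1+\log q)$ and
\begin{equation}\label{eq:logdet}
\dd\Lambda=\tr(R\,\dd M)+\tfrac12\big(Nq^2-N(m_1-q)^2+\tr(R\D[R])\big)\dd t.
\end{equation}

\section{Representation formula}\label{sec:rep}

The next proposition is deterministic. Its proof uses Pr\'ekopa's theorem
\cite{Pre}, which says that a marginal of a log-concave function is log-concave.

\begin{prop}\label{prop:rep}
For every real symmetric matrix $M$, every $\beta>0$ and every $h$,
\begin{equation}\label{eq:rep}
Z_N=\Theta\,\frac{\beta}{\sqrt{G''(\gamma)}}
\exp\Big[\frac N2\big(G(\gamma)-1-\log\beta\big)\Big],
\end{equation}
where $\Theta$ lies between two positive absolute constants. Moreover,
$\Theta\to1$ along any sequence with $N\to\infty$ and
$NG''(\gamma)(\gamma-\lambda_1)^2\to\infty$.
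\end{prop}

\begin{proof}
Let $X$ be Gaussian with mean $\mu=h(\gamma-M)^{-1}v$ and covariance
$\Sigma=\beta^{-1}(\gamma-M)^{-1}$. The $k$th cumulant of $|X|^2$ is
\begin{equation}\label{eq:cum}
2^{k-1}(k-1)!\,\big(\tr\Sigma^k+k\mu^T\Sigma^{k-1}\mu\big).
\end{equation}
So its mean is $N-NG'(\gamma)/\beta=N$, and its variance is
$s^2=2NG''(\gamma)/\beta^2$. Let $\Phi$ be the distribution function of
$Y=(|X|^2-N)/s$. On the sphere $|x|^2=N$, the density of $X$ equals
$(\beta/2\pi)^{N/2}\e^{-NG(\gamma)/2}\e^{\beta H_N(x)}$. Polar coordinates give
\[
\frac{\Phi'(0)}s=\frac{(N\beta/2)^{N/2}}{N\Gamma(N/2)}\,\e^{-NG(\gamma)/2}Z_N.
\]
This is \eqref{eq:rep} with $\Theta=c_N\Phi'(0)$, where
$c_N=\sqrt{N/2}\,\Gamma(N/2)(2\e/N)^{N/2}\to\sqrt{2\pi}$.

The set $\{(x,y):|x|^2\leq N+sy\}$ is convex, so $\Phi$ is log-concave by
Pr\'ekopa's theorem. For $a,b>0$ this gives
\begin{equation}\label{eq:chord}
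\frac1b\log\frac{\Phi(b)}{\Phi(0)}\leq\frac{\Phi'(0)}{\Phi(0)}
\leq\frac1a\log\frac{\Phi(0)}{\Phi(-a)}.
\end{equation}
By \eqref{eq:cum}, the $k$th cumulant of $Y$, for $k\geq3$, is at most
$C_k(\|\Sigma\|/s)^{k-2}$, and
\[
\|\Sigma\|^2/s^2=\big(2NG''(\gamma)(\gamma-\lambda_1)^2\big)^{-1}\leq1/2.
\]
In particular $\ee Y^4$ is bounded. By H\"older's inequality,
$\ee Y_\pm=\frac12\ee|Y|\geq\frac12(\ee Y^4)^{-1/2}\geq2a$ for an absolute
constant $a>0$. Since $\ee Y_\pm\leq a+\pp[\pm Y>a]^{1/2}$, we obtain
$a^2\leq\Phi(-a)\leq\Phi(0)\leq1-a^2$. Chebyshev's inequality gives
$\Phi(2/a)\geq1-a^2/4$. Now \eqref{eq:chord} with $b=2/a$ bounds $\Phi'(0)$
above and below by absolute constants.

Under the last hypothesis of the proposition, the cumulants of order $k\geq3$
tend to zero, so $Y\Rightarrow\mathcal N(0,1)$. Letting $N\to\infty$ and then
$a,b\to0$ in \eqref{eq:chord} gives $\Phi'(0)\to(2\pi)^{-1/2}$.
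\end{proof}

\section{Gaussian regime}\label{sec:gauss}

Assume \eqref{eq:ass}, and apply Section \ref{sec:rmt} with the $q$ of
\eqref{eq:q}. By \eqref{eq:delta} we have $\eta\to0$, so we may work on the
event $\{T=1\}$. Put $S:=\theta\sqrt{N/\delta}$. Since $q$ is bounded below and
$q^2/\delta\leq\delta^{-1}-|u|_4^4\leq1/\delta$, we have $V_N\asymp1$ and
\begin{equation}\label{eq:S}
\hat V_N\asymp\log(1/\delta)+S^2,\qquad1+S\leq C\hat V_N^{1/2},\qquad
\theta/\delta^2=\eta^{3/2}S,\qquad N\theta\delta=\eta^{-3/2}S.
\end{equation}
We first prove a central limit theorem for $G$ at the endpoint $z_1$ of the
characteristic, and then move from $z_1$ to $\gamma$.

\subsection{Fluctuations along the characteristic}

\begin{prop}\label{prop:mart}
We have
$(4\hat V_N)^{-1/2}\big(NG(z_1)-Ng(\hg)+\frac12\log\delta+q^2\big)\Rightarrow\mathcal N(0,1)$.
\end{prop}

\begin{proof}
Let $w=Ru$ and $\mathcal M=\int_0^T\tr\big((R+N\theta ww^T)\,\dd M\big)$. Write
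$NG(z_1)=\Lambda_1+N(\beta-q)z_1+N\theta u^TR_1u$. By \eqref{eq:q},
\eqref{eq:dR} and \eqref{eq:logdet},
\begin{align*}
NG(z_1)-Ng(\hg)={}&\mathcal M+\int_0^1\Big(\frac{m_2}2-\frac1N\sum_iR_{ii}^2\Big)\dd t\\
&+\frac{N\theta q^2}\delta(z_1-\hg)-\frac N2\int_0^1(m_1-q)^2\dd t
+N\theta\int_0^1w^T\D[R]w\,\dd t.
\end{align*}
Lemmas \ref{lem:tr} and \ref{lem:iso} give
\begin{equation}\label{eq:errors}
\int_0^1\Big(\Big|m_2-\frac{q^2}{\delta_t}\Big|
+\Big|\frac1N\sum_iR_{ii}^2-q^2\Big|\Big)\dd t=o_\pp(1),\qquad
\theta\int_0^1\|R\||w|^2\dd t=O_\pp(\eta^{3/2}S).
\end{equation}
So the integral on the first line is $-\frac12\log\delta-q^2+o_\pp(1)$. By
\eqref{eq:tr}, \eqref{eq:S} and \eqref{eq:errors}, the three terms on the second
line are $O_\pp(\eta S)$, $O_\pp(\eta^2)$ and $O_\pp(\eta^{3/2}S)$. All three
are $o_\pp(\hat V_N^{1/2})$.

The rate of $\mathcal M$ is
\[
\frac2N\sum_{i\neq j}(R_{ij}+N\theta w_iw_j)^2
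=2\Big(m_2-\frac1N\sum_iR_{ii}^2\Big)+4\theta\,w^T(R-\diag R)w
+2N\theta^2\big(|w|^4-|w|_4^4\big).
\]
By \eqref{eq:errors}, the first two terms integrate to
$-2(\log\delta+q^2)+o_\pp(1+S)$. For the last term, Lemma \ref{lem:iso} gives
\[
\big\||w|^4-q^4\delta_t^{-2}\big\|_1\leq C\eta^{3/2}\delta_t^{-2},\qquad
\big\||w-qu|_4^4\big\|_1\leq CN(N\delta)^{-2}\leq C\eta^3.
\]
Since $\int_0^1\delta_t^{-2}\dd t=\delta^{-1}$, that term integrates to
$2N\theta^2q^4(\delta^{-1}-|u|_4^4)+o_\pp(S^2)$. The quadratic variation of
$\mathcal M$ is therefore $4\hat V_N(1+o_\pp(1))$. The central limit theorem for
continuous martingales completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gauss}}

For deterministic $r$ with $|r-q|\leq\eta\delta$, let $z(r)$ be the endpoint of
the characteristic with parameter $r$. Thus $z(q)=z_1$. Lemmas \ref{lem:tr} and
\ref{lem:iso} show that $z(r)=\hg+O_\pp(\eta\delta^2)$ and
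\begin{equation}\label{eq:Gprime}
G'(z(r))=\phi(r)+O_\pp\big(\eta^{5/2}\delta+\eta^{3/2}\theta/\delta\big),\qquad
\phi(r):=\beta-r-\frac{\theta r^2}{1-r^2}.
\end{equation}
Here $\phi(q)=0$ and $-\phi'(r)\asymp1+\theta/\delta^2$. The two values
$\phi(q\pm\eta\delta)$ have opposite signs and are of order
$\eta(\delta+\theta/\delta)$, which dominates the error. So $\gamma$ lies
between the two points $z(q\pm\eta\delta)$ with probability tending to one, and
$\gamma-z_1=O_\pp(\eta\delta^2)$. Convexity and \eqref{eq:Gprime} at $r=q$ now
give
\begin{equation}\label{eq:shift}
0\leq N\big(G(z_1)-G(\gamma)\big)\leq N|G'(z_1)||z_1-\gamma|
=O_\pp(\eta^{1/2}+\eta S).
\end{equation}

We turn to the prefactor in \eqref{eq:rep}. By \eqref{eq:apriori},
$z_1-\lambda_1\geq\delta^2/16$. Hence
$(\gamma-\lambda_i)/(z_1-\lambda_i)=1+O_\pp(\eta)$ uniformly in $i$, and
\[
G''(\gamma)=(1+o_\pp(1))\Big(\frac{q^2}\delta+2\theta u^TR_1^3u\Big),\qquad
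0\leq u^TR_1^3u\leq\|R_1\||R_1u|^2=O_\pp(\delta^{-3}).
\]
Thus $NG''(\gamma)(\gamma-\lambda_1)^2\geq N\delta^3/C$ with probability tending
to one, and so $\Theta\to1$ in probability. Comparing with \eqref{eq:q} and
using $0\leq\log(1+y)\leq y$ for $y\geq0$, we also find
\[
\log G''(\gamma)-\log g''(\hg)=o_\pp(1)+O_\pp(\theta/\delta^2)=o_\pp(1+S).
\]
Stirling's formula gives
$NC_N^{(g)}=\log\beta-\frac12\log g''(\hg)+\frac N2(g(\hg)-1-\log\beta)+o(1)$.
Subtracting this from the logarithm of \eqref{eq:rep} and using
\eqref{eq:shift}, we obtain
\[
N\big(F_N-C_N^{(g)}\big)=\tfrac12\big(NG(z_1)-Ng(\hg)\big)+o_\pp(\hat V_N^{1/2}).
\]
Proposition \ref{prop:mart} now yields \eqref{eq:clt}.

In case (1) we have $\delta\asymp1$, and there is nothing more to prove. In case
(2), the hypothesis gives $|h|\geq N^{-1/3+c/2}$ and
$h^2\geq N^{-1/3+c}(\beta-1)_+$. So $\delta\geq N^{-1/3+c/2}/C$ by
\eqref{eq:delta}, and \eqref{eq:ass} holds. The hypothesis also gives
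$\delta\leq C((1-\beta)_++|h|)\leq CN^{1-c}h^4$, so that $S^2\geq N^c/C$. The
terms of size $O(\log N)$ in $\hat V_N$ and in $N(\hat E_N-C_N^{(g)})$ are then
negligible, and \eqref{eq:clt} becomes the statement in (2). \qed

\section{Low temperature and vanishing magnetic field}\label{sec:low}

In this section $1+c\leq\beta\leq c^{-1}$, $\theta\leq c^{-1}N^{-1/3}$ and
$0<\eps<1/15$.

\subsection{Free energy expansion}

\begin{prop}\label{prop:low}
Let $\psi(z):=(\beta-1)(z-2)+\theta u^T(z-M)^{-1}u$ and
$\Psi(M):=\inf_{z>\lambda_1}\psi(z)$. With probability at least $1-CN^{-\eps}$,
\begin{gather}
F_N=f_\beta+\tfrac12\Psi(M)+O(N^{-1+4\eps}),\label{eq:low1}\\
0\leq\Psi(M)-(\beta-1)(\lambda_1-2)
\leq C\min\{N^{-1/3},\,N^{-1}+\theta N^{3\eps}\}.\label{eq:low2}
\end{gather}
The same holds with $H$ in place of $M$.
\end{prop}

\begin{proof}
The argument is the same for both matrices. Put $r=(\gamma-\lambda_1)^{-1}$. The
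equation $G'(\gamma)=0$ gives $r/N\leq\beta\leq r+\theta r^2$ and
$r^2/N\leq G''(\gamma)\leq2\beta r$. So $\log G''(\gamma)=O(\log N)$, and
Proposition \ref{prop:rep} reads
\begin{equation}\label{eq:low3}
F_N=f_\beta+\frac12\min_{z>\lambda_1}\{\psi(z)+E(z)\}+O\Big(\frac{\log N}N\Big),
\qquad E(z):=z-\frac32-\frac1N\log\det(z-M).
\end{equation}
Apply Section \ref{sec:rmt} with $q$ chosen so that $\delta=N^{-1/3+\eps}$, that
is, $\eta=N^{-\eps}$. By the two lemmas there, \eqref{eq:logdet} and Markov's
inequality, the following hold at $t=1$ with probability at least $1-C\eta$:
\[
z_1=2+O(\delta^2),\quad m_1=1+O(\delta),\quad u^TRu\leq2,\quad
|Ru|^2\leq\frac2\delta,\quad
\frac{\Lambda_1}N=1+\log q+\frac{q^2}2+O(\delta^3).
\]
For the last estimate, note that the error has $L^1$ norm $O(N^{-1}\log N)$. We
also have $\delta^2/16\leq z_1-\lambda_1\leq m_2/m_3\leq C\delta^2$. Expanding
in $1-q$ gives $E(z_1)=(1-q)z_1-\frac32+\Lambda_1/N=O(\delta^3)$, and
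$E'(z_1)=1-m_1=O(\delta)$.

Let $I=[\lambda_1+(N\beta)^{-1},z_1]$. For $z\in I$, the numbers
$y_i=(z_1-z)/(z_1-\lambda_i)$ lie in $[0,1-N^{-1}]$. On that interval,
$0\leq-\log(1-y)-y\leq Cy^2\log N$. Summing over $i$,
\[
|E(z)-E(z_1)-E'(z_1)(z-z_1)|\leq C(z_1-z)^2m_2\log N\leq C\delta^3\log N.
\]
Hence $E=O(N^{-1+4\eps})$ on $I$. Since $\theta|Ru|^2\leq CN^{-\eps}$, the
convex functions $\psi$ and $\psi+E$ both have positive derivative at $z_1$.
Together with $r\leq N\beta$, this shows that the minimizer $\gamma$ in
\eqref{eq:low3} belongs to $I$. Together with $\psi'\leq\beta-1$, it shows that
$0\leq\min_I\psi-\Psi(M)\leq1/N$. This proves \eqref{eq:low1}.

The lower bound in \eqref{eq:low2} is clear. Evaluating $\psi$ at $z_1$ gives
the upper bound $CN^{-1/3}$. For the other upper bound, take
$z=\lambda_1+N^{-1}$ and use the resolvent identity:
\[
u^T(z-M)^{-1}u\leq u^TRu+\frac{(z_1-\lambda_1)^2}{z-\lambda_1}|Ru|^2
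\leq CN^{3\eps}.\qedhere
\]
\end{proof}

\subsection{Comparison of $M$ to the GOE}

\begin{lem}\label{lem:diag}
We have $N\,\ee|F_N(H)-F_N|\leq C(1+h^2\sqrt N)$.
\end{lem}

\begin{proof}
Let $\langle\cdot\rangle$ be the Gibbs average for $H$, and
$\langle\cdot\rangle_0$ the same average with $h=0$. Put $s=u^T\sigma$. By
symmetry, $\langle\e^{\beta h\sqrt Ns}\rangle_0\geq1$. By rotation invariance,
$\ee\langle\cdot\rangle_0$ is integration against $\omega$. Therefore
\[
\ee\langle\e^{s^2/8}\rangle\leq\int\e^{s^2/8+\beta h\sqrt Ns}\,\dd\omega
\leq\e^{2\beta^2h^2N}\int\e^{s^2/4}\,\dd\omega\leq C\e^{2\beta^2h^2N},
\]
and so $\ee\langle s^4\rangle\leq C(1+h^4N^2)$. Under $\ee\langle\cdot\rangle$
and given $s$, the vector $\sigma-su$ is uniform on a sphere in $u^\perp$ of
radius at most $\sqrt N$. Hence
\[
y_i:=N^{-1}\ee\langle\sigma_i^4\rangle\leq C(N^{-1}+Nh^4u_i^4).
\]
Let $\Delta=N(F_N(H)-F_N)$. Given $M$, this is a convex function of $(H_{ii})_i$
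that vanishes at $0$ and has gradient
$\frac\beta2(\langle\sigma_i^2\rangle)_i$. Thus $\ee[\Delta\mid M]\geq0$ and
$\Delta\leq\frac\beta2\sum_iH_{ii}\langle\sigma_i^2\rangle$. The expectation
$\ee[H_{ii}\langle\sigma_i^2\rangle]$ is at most $\beta y_i$ by Gaussian
integration by parts, and at most $\sqrt{2y_i}$ by Cauchy--Schwarz. The Gaussian
Poincar\'e inequality gives $\ee\Var(\Delta\mid M)\leq C\sum_iy_i$. Therefore
\[
\ee|\Delta|\leq\ee\Delta+\big(\ee\Var(\Delta\mid M)\big)^{1/2}
\leq C\sum_i\min\{y_i,\sqrt{y_i}\}+C\Big(\sum_iy_i\Big)^{1/2}.
\]
The claim follows, because
$\min\{y_i,\sqrt{y_i}\}\leq C(N^{-1}+\sqrt Nh^2u_i^2)$ and $|u|=1$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:int} and \ref{thm:micro}}

Define $\gamma_j\in[-2,2]$ by $\int_{\gamma_j}^2\rsc=j/N$, and let
$b_j:=N^{2/3}(2-\gamma_j)\asymp j^{2/3}$. We quote two facts about the GOE.
\begin{enumerate}
\item[(E1)] For each $n$, $(\chi_j^N)_{j\leq n}\Rightarrow(\chi_j)_{j\leq n}$,
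and $\chi_1$ has the law $\mathrm{TW}_1$ \cite{TW,RRV}.
\item[(E2)] For each $\alpha>0$ there are $K,C$ with the following property. For
large $N$ there is an event $\Omega_N$, determined by the eigenvalues and of
probability at least $1-\alpha$, such that for all $K\leq j\leq N$,
\[
\chi_j^N\leq-j^{2/3}/C\ \text{ on }\Omega_N,\qquad
\ee\big[|\chi_j^N+b_j|\mathbf 1_{\Omega_N}\big]\leq Cj^{1/6}.
\]
\end{enumerate}
For $j\leq N^{2/5}$, (E2) is proved in \cite[Section 6.2]{LS2} and restated in
\cite[Section 2.2]{L}, with $j^{-1/3}\log^2j$ in place of $j^{1/6}$. For larger
$j$ it follows from rigidity \cite{EYY}, by which
$\max_j|\chi_j^N+b_j|\leq N^{1/15}$ with probability tending to one.

\begin{proof}[Proof of Theorem \ref{thm:micro}]
Proposition \ref{prop:low} gives \eqref{eq:micro}, and the same expansion of
$F_N(H)$ in terms of $\lambda_1(H)$. By Lemma \ref{lem:diag},
$F_N-F_N(H)=O_\pp(N^{-1})$. The limit law now follows from (E1).
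\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Choose an orthonormal eigenbasis of $H$ with independent uniform signs. The
coordinates of $u$ in this basis form a uniform unit vector, independent of the
eigenvalues. After enlarging the probability space we may write them as
$g_j/\sqrt{N\rho}$, where $\rho=N^{-1}\sum_{j\leq N}g_j^2$. Then
$N^{2/3}\Psi(H)$ is the minimum in \eqref{eq:int} with $\vartheta/\rho$ in place
of $\vartheta$.

Subtract $(\beta-1)\chi_1^N$ from both minima. Each becomes the minimum of a sum
of two positive terms, so their ratio lies between $1$ and $\rho$. By
\eqref{eq:low2}, $|N^{2/3}\Psi(H)-Y_N|\leq CN^{1/3}|\rho-1|$. This bound has
expectation $O(N^{-1/6})$, and so does $N^{2/3}|F_N(H)-F_N|$ by Lemma
\ref{lem:diag}. Markov's inequality and \eqref{eq:low1} for $H$ prove
\eqref{eq:int}.

For the convergence, set
\[
d_j:=N^{1/3}\int_{\gamma_j}^{\gamma_{j-1}}\frac{\rsc(y)}{2-y}\,\dd y,\qquad
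W_n^N(x):=\sum_{j=1}^n\Big(\frac{g_j^2}{x-\chi_j^N}-d_j\Big).
\]
Then $\sum_{j\leq N}d_j=N^{1/3}$, so $Y_N-\vartheta N^{1/3}$ is the minimum of
$(\beta-1)x+\vartheta W_N^N(x)$. For fixed $n$ we have
$\sum_{j\leq n}d_j\to\frac2\pi(3\pi n/2)^{1/3}$. By (E1),
$W_n^N(\chi_1^N+\cdot)\Rightarrow W_n(\chi_1+\cdot)$ locally uniformly on
$(0,\infty)$, jointly for finitely many $n$ and with $\chi_1^N$.

Fix $L>0$ and let $n$ be large. Since $b_j^{-1}\leq d_j\leq b_{j-1}^{-1}$, on
$\Omega_N$ we have, for all $x>\chi_1^N$ with $|x|\leq L$,
\[
\max_{n\leq k\leq N}|W_k^N(x)-W_n^N(x)|
\leq C\sum_{j=n+1}^Ng_j^2\,\frac{L+|\chi_j^N+b_j|}{j^{4/3}}
+\max_{k\leq N}\Big|\sum_{j=n+1}^k\frac{g_j^2-1}{b_j}\Big|+\frac1{b_n}.
\]
By (E2) and Doob's inequality, the right side has expectation $O(n^{-1/6})$ on
$\Omega_N$, uniformly in $N$. Recall that $\chi_1^N$ is tight. Letting
$N\to\infty$ with finitely many $k$ at a time, we see that $W_n$ is almost
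surely Cauchy, locally uniformly on $(\chi_1,\infty)$. Taking $k=N$ then gives
$W_N^N(\chi_1^N+\cdot)\Rightarrow W(\chi_1+\cdot)$, jointly with $\chi_1^N$.

Finally, $W'(x)=-\sum_jg_j^2(x-\chi_j)^{-2}$ increases strictly from $-\infty$
to $0$. So $(\beta-1)x+\vartheta W(x)$ has a unique minimizer in
$(\chi_1,\infty)$. When convex functions converge locally uniformly to such a
limit, their minima and minimizers converge as well. The continuous mapping
theorem completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BCDW} J. Baik, E. Collins-Woodfin, P. Le Doussal and H. Wu. Spherical
spin glass model with external field. arXiv:2010.06123.
\bibitem{BL} J. Baik and J. O. Lee. Fluctuations of the free energy of the
spherical Sherrington--Kirkpatrick model. \emph{J. Stat. Phys.} 165, 2016.
\bibitem{BK} T. H. Berlin and M. Kac. The spherical model of a ferromagnet.
\emph{Phys. Rev.} 86, 1952.
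\bibitem{BNU} S. G. Bobkov, A. A. Naumov and V. V. Ulyanov. Two-sided
inequalities for the density function's maximum of weighted sum of chi-square
variables. arXiv:2012.10747.
\bibitem{CDP} W.-K. Chen, P. Dey and D. Panchenko. Fluctuations of the free
energy in the mixed $p$-spin models with external field. \emph{Probab. Theory
Related Fields} 168, 2017.
\bibitem{CES} G. Cipolloni, L. Erd\H{o}s and D. Schr\"oder. Functional central
limit theorems for Wigner matrices. arXiv:2012.13218.
\bibitem{CL} E. Collins-Woodfin and H. G. Le. Free energy fluctuations in SK and
related spin glass models: a literature survey. arXiv:2510.26960.
\bibitem{CN} F. Comets and J. Neveu. The Sherrington--Kirkpatrick model of spin
glasses and stochastic calculus: the high temperature case. \emph{Comm. Math.
Phys.} 166, 1995.
\bibitem{EYY} L. Erd\H{o}s, H.-T. Yau and J. Yin. Rigidity of eigenvalues of
generalized Wigner matrices. \emph{Adv. Math.} 229, 2012.
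\bibitem{FD} Y. V. Fyodorov and P. Le Doussal. Topology trivialization and large
deviations for the minimum in the simplest random optimization. \emph{J. Stat.
Phys.} 154, 2014.
\bibitem{JKOP} I. M. Johnstone, Y. Klochkov, A. Onatski and D. Pavlyshyn. Spin
glass to paramagnetic transition and triple point in spherical SK model.
\emph{J. Stat. Phys.} 191, 2024.
\bibitem{K} P. Kivimae. Critical fluctuations for the spherical
Sherrington--Kirkpatrick model in an external field. Preprint, 2019.
\bibitem{KTJ} J. M. Kosterlitz, D. J. Thouless and R. C. Jones. Spherical model
of a spin-glass. \emph{Phys. Rev. Lett.} 36, 1976.
\bibitem{KW} A. Kume and A. T. A. Wood. Saddlepoint approximations for the
Bingham and Fisher--Bingham normalising constants. \emph{Biometrika} 92, 2005.
\bibitem{L} B. Landon. Free energy fluctuations of the 2-spin spherical SK model
at critical temperature. arXiv:2010.06691.
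\bibitem{LS} B. Landon and P. Sosoe. Fluctuations of the 2-spin SSK model with
magnetic field. arXiv:2009.12514.
\bibitem{LS2} B. Landon and P. Sosoe. Fluctuations of the overlap at low
temperature in the 2-spin spherical SK model. \emph{Ann. Inst. Henri Poincar\'e
Probab. Stat.} 58, 2022. arXiv:1905.03317.
\bibitem{Pow} S. Power. A complexity bound for the Kent--Ganeiber--Mardia
sampler for the Bingham distribution. arXiv:2608.20475.
\bibitem{Pre} A. Pr\'ekopa. On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)} 34, 1973.
\bibitem{RRV} J. Ram\'irez, B. Rider and B. Vir\'ag. Beta ensembles, stochastic
Airy spectrum, and a diffusion. \emph{J. Amer. Math. Soc.} 24, 2011.
\bibitem{SW} P. von Soosten and S. Warzel. Random characteristics for Wigner
matrices. arXiv:1906.10677.
\bibitem{TW} C. A. Tracy and H. Widom. On orthogonal and symplectic matrix
ensembles. \emph{Comm. Math. Phys.} 177, 1996.
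\end{thebibliography}

\end{document}
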